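\documentclass[3p]{elsarticle}

\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}

\title{From the non-additive Boltzmann equation to a non-linear Fokker-Planck equation: convergence and the role of the cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, the Brownian limit of the Boltzmann Equation with the $q$-product collision term is established for a heavy particle in a Tsallis bath, with $1<q<5/3$. For initial data below some equilibrium, the solutions converge in $L^1$, uniformly in time, to those of a non-linear Fokker-Planck Equation whose drift and diffusion are explicit integrals of the transport cross section. For regular data the error is at most of first order in the mass ratio. The limit is the Plastino-Plastino Equation if and only if: i) the transport cross section follows the Rutherford law $k^{-4}$, and ii) the bath distribution equals one at zero momentum. Convergence is also proved with relativistic kinematics, for $q<4/3$. For Coulomb-like scattering in a massless bath, the drift and diffusion exponents are $3-2q$ and $4-3q$, in place of $1$ and $2-q$.
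\end{abstract}

\end{frontmatter}

Non-linear Fokker-Planck Equations are a standard description of anomalous diffusion. The one most often associated with the non-additive entropy $S_q$~\cite{Tsallis} is the Plastino-Plastino Equation (PPE)~\cite{PP,TB},
\begin{equation}
 \frac{\partial f}{\partial t}=\frac{\partial}{\partial p_i}\left[A_if+\frac{\partial (B_{ij}f^{2-q})}{\partial p_j}\right], \label{PPE}
\end{equation}
where $A_i$ and $B_{ij}$ depend only on the momentum. The same statistics has a Boltzmann Equation~\cite{Lima,Lavagno}, in which the product of the two colliding distributions is replaced by their $q$-product~\cite{Borges}.

In High Energy Physics, where the spectra indicate $q>1$, the link between the two equations is needed to extend the Fokker-Planck treatment of heavy quarks in the Quark Gluon Plasma (QGP)~\cite{Svetitsky}. In Ref.~\cite{DGMP}, Eq.~(\ref{PPE}) was obtained for an arbitrary amplitude by trading the $q$-product for a modified derivative and imposing constraints on the outcome. It was then applied to heavy quarks in Ref.~\cite{Megias}. In Refs.~\cite{BC,Bhatt,BMD}, the collision term is expanded for small momentum transfer and cast in the form of Eq.~(\ref{PPE}). The coefficients found there contain the heavy-quark distribution itself, and they are evaluated on a prescribed profile. Non-linear equations have also been derived from factorized transition rates~\cite{Kaniadakis,Chavanis} and from master equations~\cite{CN}. All these derivations are formal. The Brownian limit is rigorously known in the linear case~\cite{Holley,BGS}, but we know of no proof for the $q$-product.

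In the present work, we prove that limit, with an error bound that is uniform in time, and we find all the interactions for which it is the PPE. The dependence of the bath integral on $f$, already visible in Ref.~\cite{BC}, is kept exactly. It turns out to determine the exponents of the equation. As a result, the conclusion of Ref.~\cite{DGMP} holds for the Rutherford law, and it must be modified for every other transport cross section considered here.

Let $\theta=q-1$, with $1<q<5/3$. The $q$-exponential is $e_q(s)=(1-\theta s)^{-1/\theta}$, its derivative is $e_q'=e_q^{\,q}$, and its inverse is $\ln_q$. A spatially homogeneous distribution $f$ of particles of mass $M$ collides elastically with a bath of particles of mass $m$, with no external force. The bath is kept in the equilibrium state $g(\epsilon)=e_q(-a-\epsilon)$, where $\epsilon$ is the kinetic energy in units of the temperature $T$ and $a\ge0$. The normalization $g(0)=1$ of Ref.~\cite{DGMP} corresponds to $a=0$. The correlation functional is
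\begin{equation}
 f\otimes_q g=e_q(\ln_qf-a-\epsilon)=\left[f^{-\theta}+\theta(a+\epsilon)\right]^{-\frac1\theta}=f\,e_q\!\left(-f^{\theta}(a+\epsilon)\right). \label{qprod}
\end{equation}
The last form shows that the particle sees a bath at the temperature $Tf^{1-q}$. The functional vanishes at $f=0$ and increases with $f$, with slope $[(f\otimes_qg)/f]^q\le1$.

Non-relativistic kinematics will be considered first. Let $\delta^2=m/(M+m)$ and $x=p/\sqrt{MT}$. Let $z$ and $z'$ be the centre-of-mass momenta of the bath particle before and after the collision, in units of $\sqrt{m_rT}$, where $m_r$ is the reduced mass. Then $|z|=|z'|$ and
\begin{equation}
 x'=x+\delta\ell,\qquad \ell=z-z',\qquad \epsilon_\delta(x,z)=\frac{|z+\delta x|^2}{2(1-\delta^2)}\,,
\end{equation}
where $\epsilon_\delta$ is the energy of the bath particle. With a suitable unit of time, the Boltzmann Equation is
\begin{equation}
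 \frac{\partial f}{\partial t}=Q_\delta[f],\qquad
 Q_\delta[f](x)=\frac1{\delta^2}\int dw_\delta(z,z')\Big[f(x')\otimes_qg\big(\epsilon_\delta(x',z')\big)-f(x)\otimes_qg\big(\epsilon_\delta(x,z)\big)\Big]. \label{BE}
\end{equation}
Here $w_\delta$ is a regularized version of the transition measure $dw=v\,d^3z\,d\sigma$. The cross section $d\sigma$ depends on $|z|$ and on the scattering angle $\vartheta$, and $v=d\epsilon/d|z|$ with $\epsilon(z)=z^2/2$. In terms of the transport cross section $\sigma_{\rm tr}=\int(1-\cos\vartheta)\,d\sigma$, one has
\begin{equation}
 \frac16\int dw\,\ell^2\,\phi(\epsilon)=\int_0^\infty d\epsilon\,S(\epsilon)\,\phi(\epsilon),\qquad S=\frac{4\pi}3\,z^4\sigma_{\rm tr}\,, \label{S}
\end{equation}
for any function $\phi\ge0$. Writing $[w]=\int|dw|\,\ell^2g(\epsilon(z))$, the following conditions are imposed on the interaction:
\begin{enumerate}
 \item that $[w]<\infty$, which means that the ordinary momentum diffusion coefficient in the bath is finite;
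 \item that $S(\epsilon)$ is bounded below by a positive constant for large $\epsilon$, so the interaction is not softer than the Coulomb one;
 \item that $w_\delta$ is a finite, non-negative, rotation invariant measure, with $\eta=[w_\delta-w]\to0$ as $\delta\to0$.
\end{enumerate}
The second condition is needed only for uniformity in time. The third allows any cutoff that is removed in the limit, at any speed. Rotation invariance implies symmetry under $(z,z')\to(z',z)$ and under $(z,z')\to(-z,-z')$.

Define
\begin{equation}
 \Phi(f)=\int_0^\infty d\epsilon\,S(\epsilon)\,f\otimes_qg(\epsilon),\qquad
 \Gamma(f)=\int_0^\infty d\epsilon\,S(\epsilon)\,[f\otimes_qg(\epsilon)]^q. \label{PhiGamma}
\end{equation}
Both are finite by the first condition, and they obey the generalized Einstein relation $\Gamma=f^q\Phi'$. The limit equation will be
\begin{equation}
 \frac{\partial f}{\partial t}=Q_0[f]=\Delta\Phi(f)+\nabla\cdot[x\,\Gamma(f)]=\nabla\cdot[\Gamma(f)\nabla u],\qquad u=\ln_qf+\frac{x^2}2\,. \label{FP}
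\end{equation}
The $q$-Gaussians $F_b=e_q(b-x^2/2)$, with $b<1/\theta$, are integrable stationary solutions of both Eq.~(\ref{BE}) and Eq.~(\ref{FP}). An initial datum $f_0$ will be called \emph{dominated} if $0\le f_0\le F_b$ for some $b$. It will be called \emph{regular} if it is smooth and positive and $u_0=\ln_qf_0+x^2/2$ is constant outside a ball. Let $f_\delta$ be the solution of Eq.~(\ref{BE}) with datum $f_0$, and let $\|\cdot\|$ be the norm of $L^1(d^3x)$. It will be shown that:
\begin{enumerate}
 \item[I.] If $f_0$ is regular and dominated, Eq.~(\ref{FP}) has a global smooth solution $f$ with this datum and, for $\delta\le1/2$,
 \begin{equation}
  \sup_{t\ge0}\|f_\delta(t)-f(t)\|\le C\left(\frac{m}{M+m}+\eta\right), \label{main}
 \end{equation}
 where $C$ depends only on $q$, $a$, $w$ and $f_0$.
 \item[II.] For every dominated $f_0$, $f_\delta$ converges in $L^1$, uniformly for $t\ge0$, to a distributional solution of Eq.~(\ref{FP}). If $\Gamma(f)\le C(1+f)$, the same holds on bounded time intervals for every integrable $f_0\ge0$. This growth condition is met whenever $S$ is bounded near $\epsilon=0$.
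 \item[III.] The limits in I all solve one equation of the form~(\ref{PPE}) if and only if $a=0$ and $\sigma_{\rm tr}\propto|z|^{-4}$.
 \item[IV.] For $q<4/3$, the first part of II and the criterion III also hold with relativistic kinematics, when $M/T\to\infty$, for bath particles of any fixed mass $m\ge0$.
\end{enumerate}
Below, $\jb x=(1+x^2)^{1/2}$, the positive constants $c$ and $C$ do not depend on $\delta$, and $\asymp$ relates two quantities whose ratio lies between such constants.

The first step is a stability property of the Boltzmann Equation, of the kind known for conservative, order-preserving evolutions~\cite{CT}. Extend $f\otimes_qg$ by zero to $f<0$. Since its slope is at most one and $w_\delta$ is finite, $Q_\delta$ is globally Lipschitz on $L^1$. Hence Eq.~(\ref{BE}) has a unique global solution for each integrable datum. Given $f_1$ and $f_2$, let $h(x,z)=f_1(x)\otimes_qg-f_2(x)\otimes_qg$, which has the sign of $f_1(x)-f_2(x)$. The measure $d^3x\,dw_\delta$ is invariant under $(x,z,z')\to(x',z',z)$, so
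\begin{equation}
 \int_{f_1>f_2}d^3x\,\big(Q_\delta[f_1]-Q_\delta[f_2]\big)\le\frac1{\delta^2}\int d^3x\,dw_\delta\,\big[h_+(x',z')-h_+(x,z)\big]=0\,.
\end{equation}
Therefore the evolution preserves order, and in particular positivity. Adding the same inequality with $f_1$ and $f_2$ exchanged, it results that any continuously differentiable curve $\tilde f(t)$ in $L^1$ satisfies
\begin{equation}
 \|f_\delta(t)-\tilde f(t)\|\le\|f_0-\tilde f(0)\|+\int_0^tdt'\,\big\|\partial_t\tilde f-Q_\delta[\tilde f]\big\|\,. \label{contraction}
\end{equation}
Thus no regularity of $f_\delta$ is needed. It is enough to evaluate the collision term on the solution of the limit equation.

The second step is to compare $Q_\delta$ with $Q_0$. Consider $f=e_q(u-x^2/2)$ such that
\begin{equation}
 f\le C,\qquad |u|\le C,\qquad N(x)=\sum_{j=1}^4\jb x^j|\nabla^ju(x)|\le C\,. \label{class}
\end{equation}
Since $f^{-\theta}=1-\theta u+\theta x^2/2$, this implies $f\asymp\jb x^{-2/\theta}$. For fixed $|z|$, let
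\begin{equation}
 \E(y,\zeta)=a+\frac{|y+\delta\zeta|^2}{2(1-\delta^2)}+\frac{z^2}2\,.
\end{equation}
Then $\E(x,z)=a+x^2/2+\epsilon_\delta(x,z)$ is the total energy shifted by $a$. It equals $\E(x+s\delta\ell,\zeta_s)$ for $\zeta_s=(1-s)z+sz'$ and $0\le s\le1$. By Eq.~(\ref{qprod}), the square bracket in Eq.~(\ref{BE}) is
\begin{equation}
 \Psi(x;z,z')=e_q\big(u(x')-\E(x,z)\big)-e_q\big(u(x)-\E(x,z)\big)=\delta\int_0^1ds\,Z_s(x+s\delta\ell), \label{Psi}
\end{equation}
where
\begin{equation}
 Z_s(y)=e_q'\big(u(y)-\E(y,\zeta_s)\big)\;\ell\cdot\nabla u(y)\,.
\end{equation}
Observe that $\Psi(x;z',z)=-\Psi(x-\delta\ell;z,z')$. By the exchange symmetry, $\Psi(x)$ can be replaced in Eq.~(\ref{BE}) by $[\Psi(x)-\Psi(x-\delta\ell)]/2$. This gives the exact formula
\begin{equation}
 Q_\delta[f](x)=\frac12\int dw_\delta\int_0^1\!dr\int_0^1\!ds\;Y(\delta),\qquad Y(\delta)=(\ell\cdot\nabla Z_s)\big(x+(s-r)\delta\ell\big). \label{exact}
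\end{equation}
The right-hand side, with $w$ in place of $w_\delta$, has two properties. At $\delta=0$ it equals $\nabla\cdot[\Gamma(f)\nabla u]$, by isotropy and Eq.~(\ref{S}). Moreover, it is even in $\delta$, because $\delta\to-\delta$ is undone by $(z,z')\to(-z,-z')$.

To bound the remainder, let $\rho^2=1+y^2+z^2$ and $\xi=u(y)-\E(y,\zeta_s)$. Since $|\zeta_s|\le|z|$, the Cauchy-Schwarz inequality gives $|y|\le|y+\delta\zeta_s|+|\delta||z|\le\sqrt{2\E}$. Hence $1-\theta\xi\ge f(y)^{-\theta}\ge c$. Also $\E\ge(y^2+z^2)/4$ and $u$ is bounded, so $1-\theta\xi\asymp\rho^2$ for $|\delta|\le1/2$. The $n$-th derivative of $e_q$ at $\xi$ is therefore of size $\rho^{-2/\theta-2n}$. Furthermore, $|\nabla^j\partial_\delta^i\xi|\le C\rho^2\jb y^{-j}$ for $1\le i+j\le3$. The chain rule gives
\begin{equation}
 |\nabla^j\partial_\delta^iZ_s(y)|\le C\,|\ell|\,\rho^{-2/\theta-2}\,\jb y^{-j-1}N(y),\qquad i+j\le3\,.
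\end{equation}
A total derivative of $Y$ in $\delta$ acts as $\partial_\delta+(s-r)\ell\cdot\nabla$, and $1+|\ell|/\jb y\le C\rho/\jb y$. It follows that
\begin{equation}
 |Y|+|Y'|+|Y''|\le C\,\ell^2\rho^{-2/\theta}\jb y^{-4}N(y)\le C\,\ell^2g(\epsilon(z))\,\jb y^{-4}N(y),
\end{equation}
at $y=x+(s-r)\delta\ell$. This shift disappears upon integration over $x$. The bound on $Y$ controls the replacement of $w_\delta$ by $w$. In Taylor's formula the term $Y'(0)$ integrates to zero by evenness, and the bound on $Y''$ controls the rest. The result is
\begin{equation}
 \big\|Q_\delta[f]-Q_0[f]\big\|\le C\big([w]\,\delta^2+\eta\big)\int d^3y\,\jb y^{-4}N(y)\,. \label{consistency}
\end{equation}
Notice that the total cross section does not enter this bound, and that no smoothness of $d\sigma$ was used.

The third step is to construct a solution of Eq.~(\ref{FP}) that satisfies~(\ref{class}). On any bounded range of $f>0$,
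\begin{equation}
 c\,f\le\Gamma(f)\le C f^{\theta},\qquad |f^j\,\Gamma^{(j)}(f)|\le C_j\,\Gamma(f)\,. \label{Gbounds}
\end{equation}
The upper bound follows from $\Gamma\le f^\theta\Phi$. The lower bound follows from the second condition and the identity
\begin{equation}
 \int_{\epsilon_0}^\infty d\epsilon\,[f\otimes_qg(\epsilon)]^q=f\otimes_qg(\epsilon_0)\,. \label{identity}
\end{equation}
The same identity shows that $\Gamma\le C(1+f)$ for all $f$ when $S$ is bounded near zero. For the derivatives, put $\omega=[(f\otimes_qg)/f]^\theta\le1$ and use repeatedly that $f\partial_f\ln(f\otimes_qg)=\omega$ and $f\partial_f\omega=\theta\omega(\omega-1)$.

Let $f_0$ be regular, and consider Eq.~(\ref{FP}) in a large ball, with boundary value $f_0$. The equation reads $f^q\partial_tu=\nabla\cdot(\Gamma\nabla u)$, so the maximum principle gives $\inf u_0\le u\le\sup u_0$. If $f_0$ is dominated, this bounds $f$ for all times. Otherwise, one has $\partial_tf\le3\Gamma(f)$ at an interior maximum of $f$, so the growth condition in II bounds $f$ on bounded time intervals. In both cases $f\asymp\jb x^{-2/\theta}$, independently of the ball. The problem is then uniformly parabolic in the ball, and it has a global smooth solution~\cite[Ch.~V]{LSU}.

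Around a point $x_0$, set $R=\jb{x_0}$, $f_R=R^{-2/\theta}$, $t_R=f_R/\Gamma(f_R)$ and
\begin{equation}
 x=x_0+R\hat x,\qquad t=t_R\hat t,\qquad f=f_R\hat f,\qquad \hat\Gamma(\hat f)=\Gamma(f_R\hat f)/\Gamma(f_R)\,.
\end{equation}
With derivatives taken in $\hat x$, the two forms of Eq.~(\ref{FP}) become
\begin{equation}
 \partial_{\hat t}\hat f=\nabla\cdot\Big[\hat\Gamma(\hat f)\big(\hat f^{-q}\nabla\hat f+\hat x+x_0/R\big)\Big],\qquad
 \hat f^{\,q}\,\partial_{\hat t}u=\nabla\cdot\big[\hat\Gamma(\hat f)\nabla u\big]. \label{rescaled}
\end{equation}
For $|\hat x|\le1/2$ one has $\hat f\asymp1$. By~(\ref{Gbounds}), $\hat\Gamma\asymp1$ and its derivatives are bounded, uniformly in $x_0$. The rescaled initial data also have uniformly bounded derivatives.

We use the classical local estimates for uniformly parabolic equations in divergence form~\cite[Chs.~III--V]{LSU}, in cylinders of height at most one. They bound all derivatives of a solution in a smaller cylinder in terms of the bounds on the solution and on the coefficients, and on the initial datum if the cylinder reaches $t=0$. For a linear homogeneous equation and a cylinder of unit height, the bounds at the top are proportional to the $L^2$ norm of the solution in the cylinder.

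Applied to the first equation in~(\ref{rescaled}), these estimates bound the derivatives of $\hat f$. The second equation is then a linear equation for the bounded function $u$, with controlled coefficients. Hence $|\nabla^ju|\le C_j\jb x^{-j}$ in the original variables. Letting the radius of the ball go to infinity along a subsequence, one obtains a smooth solution in the whole space that satisfies~(\ref{class}). By~(\ref{Gbounds}), $|\partial_tf|\le C\jb x^{-4}$, so $f$ is continuously differentiable in $L^1$. The flux through a sphere of radius $R$ is $O(1/R)$, so $\int f\,d^3x$ is conserved and the integration by parts below has no boundary term.

The fourth step is to show that, for regular dominated data, the right-hand side of~(\ref{consistency}) is integrable in time. We follow the entropy method developed for fast diffusion in Ref.~\cite{BBDGV}. Choose $b_\infty$ so that $F_{b_\infty}$ has the same integral as $f_0$, and let $U=u-b_\infty$. The relative entropy and its derivative are
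\begin{equation}
 H=\int d^3x\int_{b_\infty}^{u}db\,(b-b_\infty)F_b^{\,q},\qquad
 \frac{dH}{dt}=-\int d^3x\,\Gamma(f)|\nabla U|^2\le-c\int d^3x\,\jb x^{-2/\theta}|\nabla U|^2 .
\end{equation}
Write $f-F_{b_\infty}=\Omega U$, where $\Omega\asymp\jb x^{-2/\theta-2}$ by the mean value theorem. Then $H\asymp\int\Omega U^2$. Since $\int\Omega U=0$, this is the minimum of $\int\Omega(U-\kappa)^2$ over constants $\kappa$. The Hardy-Poincar\'e inequality~\cite{BBDGV,BDGV} states that, in three dimensions and for $\alpha<-1/2$,
\begin{equation}
 \min_\kappa\int d^3x\,\jb x^{2\alpha-2}(U-\kappa)^2\le C_\alpha\int d^3x\,\jb x^{2\alpha}|\nabla U|^2
\end{equation}
for $U\in H^1(\jb x^{2\alpha}d^3x)$. Taking $\alpha=-1/\theta$, it results that $H\le Ce^{-2\lambda t}$ for some $\lambda>0$. In particular, $\|f(t)-F_{b_\infty}\|\to0$.

By~(\ref{Gbounds}), the times $t_R$ are bounded by a constant $t_*$. The function $U$ solves the second equation in~(\ref{rescaled}). For $t\ge t_*$, its squared $L^2$ norm in the unit-height cylinder ending at time $t$ is at most $CR^{2/\theta-1}e^{-2\lambda t}$. The local estimate gives $N\le C\jb x^{1/\theta}e^{-\lambda t}$. Interpolating with $N\le C$, one gets $N\le C\jb x^{1/2}e^{-\theta\lambda t/2}$ for all $t\ge0$, and so
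\begin{equation}
 \int_0^\infty dt\int d^3y\,\jb y^{-4}N(t,y)<\infty\,. \label{integrable}
\end{equation}
Inserting~(\ref{consistency}) and~(\ref{integrable}) in~(\ref{contraction}), with $\tilde f=f$, proves statement I.

For regular data that are not dominated, the same argument without the fourth step gives~(\ref{main}) on bounded time intervals, under the growth condition. To pass to general data, note that $\|F_b\|\to0$ as $b\to-\infty$. A datum $f_0\le F_b$ is thus the $L^1$ limit of regular dominated data $F_{b_n}+\psi_n(F_b-F_{b_n})$, with $b_n\to-\infty$ and smooth, compactly supported $0\le\psi_n\le1$. Any integrable $f_0\ge0$ is the limit of regular data $F_{b_n}+\phi_n$, with smooth, compactly supported $\phi_n\ge0$. If $f^n$ are the corresponding solutions of Eq.~(\ref{FP}), then~(\ref{contraction}) and~(\ref{main}) give
\begin{equation}
 \limsup_{\delta\to0}\,\sup_t\|f_\delta(t)-f^n(t)\|\le\|f_0-f^n(0)\|\,.
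\end{equation}
Hence $f^n$ is a Cauchy sequence, and $f_\delta$ converges to its limit. The functions $\Phi$, which is concave, and $\Gamma$ are continuous and grow at most linearly on the range of these solutions. The limit therefore solves Eq.~(\ref{FP}) in the sense of distributions, which proves statement II.

No cutoff is needed in I if $\int dw\,\jb z\,g<\infty$, as for hard spheres under the first condition. Indeed, $f_\delta$ stays between two $q$-Gaussians, so Eq.~(\ref{Psi}) gives $\int d^3x\,|\Psi|\le C\jb z\,g$. By~(\ref{contraction}), the solutions with increasing truncations of $w$ form a Cauchy sequence at fixed $\delta$, on bounded time intervals. Their limit solves Eq.~(\ref{BE}) with $w_\delta=w$, and it obeys~(\ref{main}) with $\eta=0$.

The limit equation is explicit for $a=0$ and a power law $S=S_0\epsilon^{\nu-1}$. The first two conditions then read $1\le\nu<1/\theta$. Rescaling $\epsilon$ by $f^{-\theta}$ in Eq.~(\ref{PhiGamma}), one obtains
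\begin{equation}
 \frac{\partial f}{\partial t}=D\Big[\Delta f^{\mu}+\mu\,\nabla\cdot\big(x\,f^{\mu+q-1}\big)\Big],\qquad \mu=1-(q-1)\nu\,, \label{power}
\end{equation}
where $D=S_0\theta^{-\nu}\,\mathrm B(\nu,1/\theta-\nu)$ and $\mathrm B$ is the Euler beta function. A potential $r^{-n}$ gives $\sigma_{\rm tr}\propto\epsilon^{-2/n}$, that is, $\nu=3-2/n$. For $n=1$ the scattering angle is kept above a fixed minimum, which fixes the Coulomb logarithm. Then $\nu=1$, the drift is linear and $\mu=2-q$, so Eq.~(\ref{power}) is the PPE. Maxwell molecules have $\nu=5/2$, and hard spheres have $\nu=3$. All these equations have a constant $q$, share the stationary states $F_b$, and become the linear Fokker-Planck Equation as $q\to1$. Those three properties, therefore, do not determine the exponents.

It remains to show that no other cross section gives the PPE. Suppose that the limits in I all solve Eq.~(\ref{PPE}), written in the variable $x$ with smooth coefficients, and compare it with Eq.~(\ref{FP}) at $t=0$ and $x=0$. Among regular dominated data, the value $f_0(0)>0$ and the derivatives at the origin are arbitrary. The coefficients of the second derivatives must then agree, so $\Phi'(f)\propto f^{1-q}$ and $\Gamma(f)=\Gamma_0f$ for all $f>0$. With $\tau=f^{-\theta}/\theta$, this means
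\begin{equation}
 \int_a^\infty d\epsilon\,\frac{S(\epsilon-a)}{(\tau+\epsilon)^{q/\theta}}=\int_0^\infty d\epsilon\,\frac{\Gamma_0}{(\tau+\epsilon)^{q/\theta}}\qquad\text{for all }\tau>0\,.
\end{equation}
The kernel is proportional to $\int_0^\infty ds\,s^{q/\theta-1}e^{-s\tau}e^{-s\epsilon}$. Using twice the uniqueness of the Laplace transform, the two measures in $\epsilon$ coincide. Hence $a=0$ and $S=\Gamma_0$ almost everywhere. Together with the case $\nu=1$ of Eq.~(\ref{power}), this proves statement III.

For the QGP, the collisions must be treated relativistically. Let $q<4/3$, and set $T$ and the speed of light equal to one. Now $\delta=M^{-1/2}$, $x=\delta p$ and $\epsilon(z)=\sqrt{m^2+z^2}-m$. The kinetic energy of the heavy particle is $E_\delta=x^2/(1+\gamma_x)$, with $\gamma_x=\sqrt{1+\delta^2x^2}$, and it increases to $x^2/2$ as $\delta\to0$. The equilibria $e_q(b-E_\delta)$ are integrable because $q<4/3$.

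In the Breit frame of a collision, the heavy momentum goes from $-\ell/2$ to $\ell/2$ and the bath momentum goes from $z$ to $z'$, with $\ell=z-z'$ and $|z|=|z'|$. Let $\Lambda$ be the Lorentz transformation from that frame to the bath frame. The squared amplitude times the phase-space measure is Lorentz invariant, so it can be written as $d\Lambda\,dw_\delta(z,z')$ with $w_\delta$ rotation invariant. The Haar measure is $d\Lambda=\gamma_x^{-1}d^3x\,dO$, where $\Lambda=\Lambda_xO$ is a rotation followed by a boost and $\int dO=1$. The Boltzmann Equation, tested against a function $\varphi$, is
\begin{equation}
 \int d^3x\,\varphi\,Q_\delta[f]=\frac1{\delta^2}\int d\Lambda\,dw_\delta\,[\varphi(x')-\varphi(x)]\;f(x)\otimes_qg\,, \label{relBE}
\end{equation}
where $x$ and $x'$ now denote the initial and final heavy momenta, and $g$ is evaluated on the incoming bath particle. The third condition states that the amplitude has a static limit $dw=v\,d^3z\,d\sigma$. Equations~(\ref{S}) and~(\ref{PhiGamma}) are unchanged, and the analysis of Eq.~(\ref{FP}) used only $S$. The proof of~(\ref{contraction}) also carries over, since it used only monotonicity and the exchange of initial and final states. Thus only the second step must be redone.

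Let $f=e_q(u-E_\delta)$, where $u$ is smooth, $\sup u<1/\theta$, and $u$ is constant for $|x|\ge R$. A function of momentum is regarded as a function of $\Lambda$, by evaluating it on the particle at rest in the frame $\Lambda$. Let $L_s$ be the boost along $\ell$ with rapidity $s\chi$, where $\sinh(\chi/2)=|\ell|/2M$. The initial and final momenta correspond to $\Lambda L_{-1/2}$ and $\Lambda L_{1/2}$. Let $\E(\Lambda)$ be the total kinetic energy in the bath frame plus $a$, and define
\begin{equation}
 X\varphi(\Lambda)=\frac1\delta\,\frac{d}{ds}\varphi(\Lambda L_s)\Big|_{s=0},\qquad
 Z_s(\Lambda)=e_q'\big(u(\Lambda)-\E(\Lambda L_{-s})\big)\,Xu(\Lambda)\,.
\end{equation}
Symmetrize Eq.~(\ref{relBE}) in $z$ and $z'$, and write both differences as integrals along the boost. The right-hand side becomes $-\frac12\int d\Lambda\,dw_\delta\,dr\,ds\,X\varphi(\Lambda L_r)Z_s(\Lambda L_s)$, with $r,s\in[-\frac12,\frac12]$. The invariance of $d\Lambda$ allows a shift and an integration by parts, which give
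\begin{equation}
 Q_\delta[f](x)=\frac1{2\gamma_x}\int dw_\delta\,dO\,dr\,ds\;(XZ_s)(\Lambda_xOL_{s-r})\,. \label{relexact}
\end{equation}

The function $Z_s(\Lambda)$ vanishes unless the momentum associated with $\Lambda$ lies in $|x|\le R$. Take $\delta R\le1/4$, $\delta\le 1$ and $M\ge m$. Since $\chi\le\delta^2|\ell|$, one has $|Xu|\le C|\ell|$ and $|X^2u|\le C\ell^2$, with constants that now depend on $R$. Let $(P_0,P)$ be the total four-momentum, in the frame $\Lambda$, of the collision with Breit frame $\Lambda L_{-s}$. Let $K=P_0-M-m$, and let $V$ be the velocity of $\Lambda$ relative to the bath, referred to its own axes, so that $|V|\le\delta R$. Then
\begin{equation}
 \E=a+\gamma_x(P_0+V\cdot P)-M-m,\qquad X\E=\frac{\chi\gamma_x}{\delta|\ell|}\,(P+P_0V)\cdot\ell\,. \label{relE}
\end{equation}
Here $P_0=(\sqrt{M^2+\ell^2/4}+m+\epsilon(z))\cosh s\chi$, so $K\ge\epsilon(z)$. The invariant mass is at least $M+m$, so $\delta|P|\le\delta K+2\sqrt K$. It follows that $\E\ge K/2-4R^2$ and $|X\E|\le C|\ell|(1+K)$. As $\E\ge0$, one gets $1-\theta(u-\E)\ge c(1+K)$, and therefore
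\begin{equation}
 \int d\Lambda\,|XZ_s|\le C\,\ell^2\,(1+\epsilon(z))^{-q/\theta}\le C\,\ell^2g(\epsilon(z))\,. \label{reldom}
\end{equation}
By this bound and the invariance of $d\Lambda$, replacing $w_\delta$ by $w$ in Eq.~(\ref{relexact}) costs $O(\eta)$ in $L^1$. For fixed $z$ and $z'$, as $\delta\to0$, the shift $L_{s-r}$ moves $x$ by $O(\delta)$ and $X\to(O\ell)\cdot\nabla$. Equation~(\ref{relE}) gives $\E\to a+x^2/2+\epsilon(z)$ and $X\E\to(O\ell)\cdot x$. These limits are uniform for bounded $x$. By~(\ref{reldom}) and dominated convergence,
\begin{equation}
 Q_\delta[e_q(u-E_\delta)]\to Q_0[e_q(u-x^2/2)]\qquad\text{in }L^1. \label{relconsistency}
\end{equation}

Now let $u$ correspond to the solution in I, and let $b_0$ be the value of $u_0$ at infinity. Put $u_R=b_0+\psi(x/R)(u-b_0)$, where $0\le\psi\le1$ is smooth, compactly supported and equal to one in the unit ball. For large $R$, $u_R$ has the initial value $u_0$ and satisfies~(\ref{class}) uniformly in $R$. The function $e_q(u_R-x^2/2)$ differs from $f$ by $O(1/R)$ in $L^1$. Its residual in Eq.~(\ref{FP}) vanishes for $|x|<R$ and is $O(\jb x^{-4})$ elsewhere, so it is also $O(1/R)$ in $L^1$.

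Apply~(\ref{contraction}) with $\tilde f=e_q(u_R-E_\delta)$. When $\delta\to0$, both $\tilde f$ and $\partial_t\tilde f$ converge in $L^1$ to their values at $\delta=0$, uniformly on bounded time intervals. The collision term converges by~(\ref{relconsistency}), with the uniform bound~(\ref{reldom}). Letting $\delta\to0$ and then $R\to\infty$, it results that $f_\delta\to f$ on bounded time intervals. For later times, $\|f_\delta(t)-e_q(b_\infty-E_\delta)\|$ is non-increasing, while $f(t)\to F_{b_\infty}$, so the convergence is uniform for $t\ge0$. General dominated data are reached by approximation, as before, and the proof of III involved only $S$. This proves statement IV.

For Coulomb-like exchange above a fixed minimum angle, a static source has $\sigma_{\rm tr}\propto|z|^{-2}$ in a massless bath. Then $S\propto\epsilon^2$ and $\nu=3$. For $a=0$, the heavy-quark equation is
\begin{equation}
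 \frac{\partial f}{\partial t}=D\Big[\Delta f^{\,4-3q}+(4-3q)\,\nabla\cdot\big(x\,f^{\,3-2q}\big)\Big]. \label{QGP}
\end{equation}
For the value $q=8/7$ proposed for QCD in Ref.~\cite{DMM}, the diffusion and drift exponents are $4/7$ and $5/7$, whereas the PPE has $6/7$ and $1$. The drag coefficient $\Gamma(f)/f$ is proportional to $f^{-2(q-1)}$, so it is larger where the distribution is smaller. A screened cross section can be used directly in Eq.~(\ref{PhiGamma}).

Concluding, the Boltzmann Equation with the $q$-product has Eq.~(\ref{FP}) as its Brownian limit. The convergence holds for solutions and for all times, and in the non-relativistic case it has the error bound~(\ref{main}). The non-linearity of the limit is fixed jointly by $q$ and by the transport cross section. The PPE is thereby placed on a rigorous kinetic basis for Rutherford scattering, and it is excluded for the other interactions. Since the stationary states are the same in all cases, the difference is visible only in the approach to equilibrium.

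The proof concerns a homogeneous system in a fixed bath with $q>1$, with no Pauli or Bose factors, and heavy-particle momenta on the scale $\sqrt{MT}$. No rate is claimed in the relativistic case. Some authors write the Boltzmann Equation for $\partial_tf^q$~\cite{Lavagno,Bhatt,BMD}. The limits~(\ref{consistency}) and~(\ref{relconsistency}) of the collision term apply to that version as well, but the convergence of its solutions has not been proved here. For heavy quarks in the QGP, a natural next step is to repeat the comparison of Ref.~\cite{Megias} with Eq.~(\ref{QGP}).

\begin{thebibliography}{99}
\bibitem{Tsallis} C.~Tsallis, J. Stat. Phys. 52 (1988) 479.
\bibitem{PP} A.~R.~Plastino, A.~Plastino, Physica A 222 (1995) 347.
\bibitem{TB} C.~Tsallis, D.~J.~Bukman, Phys. Rev. E 54 (1996) R2197.
\bibitem{Lima} J.~A.~S.~Lima, R.~Silva, A.~R.~Plastino, Phys. Rev. Lett. 86 (2001) 2938.
\bibitem{Lavagno} A.~Lavagno, Phys. Lett. A 301 (2002) 13.
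\bibitem{Borges} E.~P.~Borges, Physica A 340 (2004) 95.
\bibitem{Svetitsky} B.~Svetitsky, Phys. Rev. D 37 (1988) 2484.
\bibitem{DGMP} A.~Deppman, A.~K.~Golmankhaneh, E.~Meg\'{\i}as, R.~Pasechnik, Phys. Lett. B 839 (2023) 137752, arXiv:2301.08500.
\bibitem{Megias} E.~Meg\'{\i}as et al., Phys. Lett. B 845 (2023) 138136, arXiv:2303.03819.
\bibitem{BC} T.~Bhattacharyya, J.~Cleymans, Non-extensive Fokker-Planck transport coefficients of heavy quarks, arXiv:1707.08425.
\bibitem{Bhatt} T.~Bhattacharyya, Physica A 624 (2023) 128910, arXiv:2104.05949.
\bibitem{BMD} T.~Bhattacharyya, E.~Meg\'{\i}as, A.~Deppman, Jet quenching of the heavy quarks in the quark-gluon plasma and the nonadditive statistics, arXiv:2405.15679.
\bibitem{Kaniadakis} G.~Kaniadakis, Physica A 296 (2001) 405.
\bibitem{Chavanis} P.-H.~Chavanis, Physica A 332 (2004) 89, arXiv:cond-mat/0304073.
\bibitem{CN} E.~M.~F.~Curado, F.~D.~Nobre, Phys. Rev. E 67 (2003) 021107.
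\bibitem{Holley} R.~Holley, Z. Wahrsch. Verw. Gebiete 17 (1971) 181.
\bibitem{BGS} T.~Bodineau, I.~Gallagher, L.~Saint-Raymond, Derivation of an Ornstein-Uhlenbeck process for a massive particle in a rarified gas of particles, arXiv:1710.01610.
\bibitem{CT} M.~G.~Crandall, L.~Tartar, Proc. Amer. Math. Soc. 78 (1980) 385.
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, American Mathematical Society, Providence, 1968.
\bibitem{BBDGV} A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo, J.~L.~V\'azquez, Arch. Ration. Mech. Anal. 191 (2009) 347, arXiv:0704.2372.
\bibitem{BDGV} M.~Bonforte, J.~Dolbeault, G.~Grillo, J.~L.~V\'azquez, Proc. Natl. Acad. Sci. USA 107 (2010) 16459, arXiv:0907.2986.
\bibitem{DMM} A.~Deppman, E.~Meg\'{\i}as, D.~P.~Menezes, Phys. Rev. D 101 (2020) 034019.
\end{thebibliography}

\end{document}
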